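\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\begin{document}

\title{Diametral points and the farthest point problem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The farthest point problem asks whether a bounded set must be a singleton if it contains exactly one farthest point from each point of the space. We show that the answer is negative for Banach spaces. Every separable non-reflexive real Banach space, and more generally every weakly compactly generated non-reflexive one, has an equivalent norm for which there is a counterexample. The set can be taken closed in a renorming of $c_0$, and uniformly discrete in a renorming of $c_0(\mathfrak c)$. The proof uses a condition resembling the one which defines Daugavet points. The case of Hilbert spaces is not settled here.
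\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the oldest themes in the geometry of normed spaces is the extent to which the shape of a set is determined by the uniqueness of its nearest or farthest points. Recall that a non-empty bounded subset $K$ of a normed space $X$ is \emph{uniquely remotal} if for every $x\in X$ there is exactly one $k\in K$ such that
$$\norm{x-k}=\sup\{\norm{x-k'}\colon k'\in K\}.$$
The \emph{farthest point problem}, which goes back to Klee \cite{Klee61}, asks whether singletons are the only uniquely remotal subsets of a Banach space.

Many positive results are known. The answer is affirmative for compact sets \cite{Klee61}, in finite-dimensional spaces \cite{Asplund}, and when the farthest point depends continuously on $x$ \cite{Blatter}. It is affirmative in $c_0$ and $c$ with their usual norms, and Bosznay \cite{Bosznay} showed that every normed space can be renormed so that it is affirmative. We refer to \cite{Cobzas} for a survey and to \cite{Alimov,SYK} for later sufficient conditions. In inner product spaces, an inversion argument of Ficken and Klee \cite{Klee61} turns a non-convex Chebyshev set into a uniquely remotal set with more than one point. Johnson's Chebyshev set \cite{Johnson} (see also \cite{BV}) thus gives a counterexample in an \emph{incomplete} space. We know of no earlier counterexample in a Banach space.

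The aim of this paper is to prove the following result.

\begin{theorem}\label{thm:main}
Every non-reflexive weakly compactly generated real Banach space (in particular, every separable non-reflexive one) has an equivalent norm for which there is a uniquely remotal set with more than one point. For the space $c_0$, this set can be chosen closed.
\end{theorem}

Our approach has two points of resemblance with the work of Mart\'in, Perreau and Rueda Zoca \cite{MPR} on diametral points. The first is to regard the identity
\begin{equation}\label{eq:daugavet}
\sup_{u\in S}\norm{z-u}=\norm z+1
\end{equation}
as a property of an individual vector $z$ relative to a prescribed piece $S$ of the unit ball, a property which depends only on the ray through $z$. This is developed in \cite[Section~5]{MPR} from a lemma of Kadets \cite{Kadets}. If $S$ lies in an affine hyperplane, and the supremum in \eqref{eq:daugavet} is attained exactly once for each $z$ in that hyperplane, then $S$ is uniquely remotal there. So we look for a convex body whose maximal faces are pairwise disjoint and long enough to reach a fixed hyperplane.

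The second concerns the way in which super Daugavet points are produced in \cite[Subsection~4.6]{MPR}, on the basis of a construction of Argyros, Odell and Rosenthal \cite{AOR}. There, the terms of a dense sequence receive weakly null displacements of fixed size, and the displaced points are fed back into the construction. Our construction resembles a dual version of this scheme. Supporting functionals receive weak$^*$ null displacements, and the displaced functionals are used to bend one side of a convex body near an edge. They detect the edge in the limit, which separates the faces on its two sides. On the other hand, any finitely many of them vanish on a common direction, which keeps the faces long.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and reduces the problem to the construction of what we call a ruled body. Section~\ref{sec:construction} builds such a body over every separable non-reflexive space. Section~\ref{sec:examples} contains the non-separable and the closed examples, which complete the proof of Theorem~\ref{thm:main}. Some remaining problems are discussed in Section~\ref{sec:questions}.

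\section{Notation and preliminary results}\label{sec:prelim}

All spaces are real, $\N=\{1,2,\dots\}$, and $s^+:=\max\{s,0\}$. By a \emph{body} we mean a closed convex set having $0$ in its interior. It need not be bounded or symmetric. The gauge $p$ of a body $B$ is continuous and sublinear, and $\partial B=\{p=1\}$. If $B=\{F\leq1\}$, where $F$ is continuous and convex and $F(0)<1$, then $\partial B=\{F=1\}$.

For $z,z'\in\partial B$ we write $z\sim_Bz'$ if $[z,z']\subset\partial B$. A convex function on a segment which attains its maximum at an inner point is constant. Hence, whenever $p(z),p(z')>0$,
\begin{equation}\label{eq:rays}
p(z+z')=p(z)+p(z')\iff \frac{z}{p(z)}\sim_B\frac{z'}{p(z')}.
\end{equation}
We say that $B$ has \emph{disjoint faces} if $\sim_B$ is transitive, and we then call the equivalence classes the \emph{faces} of $B$.

\subsection{From diametral points to farthest points}
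For $z=(x,t)\in X\times\R$, we call $t(z):=t$ the \emph{height} of $z$.

\begin{defn}
Let $X$ be a Banach space. A body $B\subset X\times\R$ is \emph{ruled} if
\begin{enumerate}
\item[(R1)] $B_0:=\{x\in X\colon(x,0)\in B\}$ is bounded and symmetric, and the height is bounded above on $B$;
\item[(R2)] $B$ has disjoint faces;
\item[(R3)] for every $z\in\partial B$ with $t(z)>0$ there is $q\in X\times\R$ such that $t(q)=-1$ and $z+sq\in\partial B$ for all $s\geq0$.
\end{enumerate}
A \emph{transversal} of $B$ is a subset of $\partial B\cap\{t=-1\}$ containing exactly one point of each face which meets $\{t>0\}$.
\end{defn}

By (R3), every ruled body has a transversal.

\begin{proposition}\label{prop:reduction}
Let $B\subset X\times\R$ be a ruled body and let $U$ be a transversal of $B$. Endow $X$ with the equivalent norm whose unit ball is $B_0$. Then
$$K:=\{k\in X\colon(-k,-1)\in U\}$$
is uniquely remotal and has more than one point.
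\end{proposition}

\begin{proof}
Let $p$ be the gauge of $B$, so that $\norm x=p(x,0)$, and fix $x\in X$. Since the height is bounded above on $B$, we have $p(x,1)>0$. For every $k\in K$,
$$\norm{x-k}=p\bigl((x,1)+(-k,-1)\bigr)\leq p(x,1)+1.$$
By \eqref{eq:rays}, equality holds if and only if $(-k,-1)$ belongs to the face of $(x,1)/p(x,1)$. This face meets $\{t>0\}$, so equality holds for exactly one $k\in K$. Thus $K$ is bounded and uniquely remotal. Taking $x\in K$, we find a point of $K$ at distance greater than $1$ from $x$.
\end{proof}

\subsection{Tame convex functions}
The next notion will be used to check (R2). For a convex function $F$, we write $z\equiv_Fz'$ if $F$ is constant on $[z,z']$.

\begin{defn}
A continuous convex function $F\geq0$ on a Banach space is \emph{tame} if $\equiv_F$ is transitive and $F$ is constant on every segment on which it is affine.
\end{defn}

If $F$ is tame and $F(0)<1$, then the body $\{F\leq1\}$ has disjoint faces.

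\begin{lemma}\label{lem:tame}\leavevmode
\begin{enumerate}
\item The composition of a tame function with a continuous affine map is tame.
\item A finite or countable sum of tame functions is tame, provided that it is finite and continuous. It is constant on a segment if and only if every summand is.
\item Let $F\geq0$ be continuous and convex, with $\equiv_F$ transitive. If $\varphi\colon[0,\infty)\to[0,\infty)$ is continuous, increasing and strictly convex, then $\varphi\circ F$ is tame, and it is constant on the same segments as $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate. For (2), if the sum is affine on a segment, then the convexity inequalities for the summands add up to an equality. So each summand is affine there, hence constant. Transitivity follows because an intersection of transitive relations is transitive. For (3), observe that
$$\varphi\Bigl(F\Bigl(\frac{z+z'}2\Bigr)\Bigr)\leq\varphi\Bigl(\frac{F(z)+F(z')}2\Bigr)\leq\frac{\varphi(F(z))+\varphi(F(z'))}2.$$
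If $\varphi\circ F$ is affine on $[z,z']$, strict convexity gives $F(z)=F(z')$, so $\varphi\circ F$ is constant there. The rest follows from the injectivity of $\varphi$.
\end{proof}

We also need a gauge on $c_0$ which, where it is positive, depends locally on finitely many coordinates. Such functions are a classical tool in smooth renorming, see \cite[Chapter~V]{DGZ}. Put
$$Q(\xi):=\sum_n\bigl((\xi_n-1)^+\bigr)^2\qquad(\xi\in c_0).$$
This is a locally finite sum of tame functions. Let $H$ be the gauge of $\{Q\leq1\}$. Then $H$ is non-decreasing in each coordinate, $H(\xi)=H(\xi^+)$, and
$$\tfrac12\norm{\xi^+}_\infty\leq H(\xi)\leq\norm{\xi^+}_\infty.$$
In particular, $H$ is $1$-Lipschitz, and $H(\xi)=0$ if and only if $\xi\leq0$.

\begin{lemma}\label{lem:H}
Let $\xi,\xi'\in c_0$ and $h:=H(\xi)$. Then $\xi\equiv_H\xi'$ if and only if $\max\{\xi_n,h\}=\max\{\xi'_n,h\}$ for every $n$. In particular, $\equiv_H$ is transitive.
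\end{lemma}

\begin{proof}
If $h=0$, both conditions say that $\xi'\leq0$. If $h>0$, then $Q(\xi/h)=1$, and $\xi\equiv_H\xi'$ means that $Q$ is constant on $[\xi/h,\xi'/h]$. By Lemma~\ref{lem:tame}, this happens exactly when each summand of $Q$ is constant there. This means that, for every $n$, either $\xi_n=\xi'_n$ or $\xi_n,\xi'_n\leq h$.
\end{proof}

\section{A uniquely remotal set which is not a singleton}\label{sec:construction}

In view of Proposition~\ref{prop:reduction}, the separable case of the first assertion of Theorem~\ref{thm:main} follows from the next result.

\begin{theorem}\label{thm:ruled}
If $X$ is a separable non-reflexive Banach space, then $X\times\R$ contains a ruled body.
\end{theorem}

Write $X=\R\times W$, where $W$ is separable and non-reflexive. Fix an equivalent norm $\norm\cdot_W$ on $W$ whose unit ball has disjoint faces, for instance a strictly convex one. We write the elements of $Z:=X\times\R$ as $z=(x,t)=(y,w,t)$. Lipschitz constants and norms of functionals on $X$ and $Z$ refer to
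$$\norm z_0:=\max\{|y|,\norm w_W,|t|\},\qquad\norm x_0:=\norm{(x,0)}_0.$$

Pick $v^{**}\in W^{**}\setminus W$ with $\norm{v^{**}}<1/2$. The restriction of $v^{**}$ to $B_{W^*}$ is not weak$^*$ continuous at $0$, and this ball is weak$^*$ metrizable. After normalization, we obtain $M>0$ and a weak$^*$ null sequence $(w_k^*)$ in $W^*$ such that
\begin{equation}\label{eq:null}
\norm{w_k^*}\leq M\quad\text{and}\quad v^{**}(w_k^*)=1\qquad(k\in\N).
\end{equation}
Finally, set $\Lambda:=3+5M$, $\tau_j:=j/(j+1)$ for $j\in\N$, and $\chi(s):=\sqrt{1+s^2}-1$ for $s\geq0$. The function $\chi$ is increasing, strictly convex and $1$-Lipschitz.

\subsection{The body associated with a sequence of functionals}
Let $(a_n)$ be any sequence in $Z^*$ with $\norm{a_n}\leq\Lambda$ for all $n$. For $j\in\N$ and $z=(y,w,t)\in Z$, define
\begin{gather*}
\xi^j(z):=\bigl(2^{-n}(a_n(z)-\tau_j)\bigr)_{n\geq j}\in c_0,\qquad H_j(z):=H(\xi^j(z)),\\
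E(z):=\frac1{4\Lambda}\sum_{j=1}^\infty2^{-j}\chi(H_j(z)),\qquad\Phi(z):=y+2t+E(z).
\end{gather*}
Each $H_j$ is $\Lambda$-Lipschitz and vanishes at $0$. So $E$ is $\frac14$-Lipschitz and $0\leq E(z)\leq\frac14\norm z_0$. By Lemmas \ref{lem:tame} and \ref{lem:H}, $E$ is tame, and it is constant on a segment if and only if every $H_j$ is. Since $\Phi-E$ is linear, it follows that
\begin{equation}\label{eq:flat}
\Phi=1\text{ on }[z,z']\iff\Phi(z)=\Phi(z')=1\ \text{ and }\ z\equiv_Ez'.
\end{equation}
Let $\rho$ be the gauge of the body
$$D:=\{x=(y,w)\in X\colon\norm w_W\leq1,\ \Phi(-x,0)\leq1\},$$
and put
$$G(x,t):=\rho(x)+t,\qquad B:=\{z\in Z\colon G(z)\leq1,\ \Phi(z)\leq1\}.$$
So $B$ is a cone over $D$ whose top has been cut off by a slightly bent hyperplane. The reflected copy of $\Phi$ in the definition of $D$ serves to make $B_0$ symmetric.

\begin{lemma}\label{lem:estimates}
For every such sequence $(a_n)$, the following hold.
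\begin{enumerate}
\item If $y\leq0$, $t\leq0$ and $\norm w_W\leq1-t$, then $\Phi(y,w,t)<1$.
\item $\max\{\norm w_W,-y\}\leq\rho(y,w)\leq2\norm{(y,w)}_0$. Moreover, $\rho(y,w)=\norm w_W$ if $y\geq0$.
\item If $x=(y,w)$ satisfies $\norm w_W\leq1$ and $\Phi(x,0)=1$, then $y>0$, $G(x,0)=\norm w_W$ and $(x,0)\in\partial B$.
\item $B$ is a body which satisfies \emph{(R1)}, and $t\leq2/3$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). We have $\Phi(y,w,t)\leq y+2t+\frac14(-y+1-t)\leq\frac14$.

(2). On $D$ we have $\norm w_W\leq1$ and, since $E\geq0$, also $-y\leq1$. If $\norm x_0\leq1/2$, then $\Phi(-x,0)\leq5/8$, so $x\in D$. This gives the two inequalities. By (1), $D$ contains every $(y,w)$ with $y\geq0$ and $\norm w_W\leq1$, which gives the equality.

(3). We get $y>0$ from (1), and then (2) applies.

(4). The functions $G$ and $\Phi$ are continuous and convex and vanish at $0$, so $B$ is a body. The set
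$$B_0=\{x=(y,w)\colon\norm w_W\leq1,\ \Phi(x,0)\leq1,\ \Phi(-x,0)\leq1\}$$
is symmetric, and $\norm x_0\leq1$ on it. Finally, on $B$ we have $-y+t\leq G\leq1$ and $y+2t\leq\Phi\leq1$, so $3t\leq2$.
\end{proof}

\subsection{The choice of the functionals}
We now carry out the step which resembles a dual version of the Argyros--Odell--Rosenthal scheme. The triangular pattern in (2) below is modelled on James' characterization of non-reflexivity \cite{James}.

\begin{proposition}\label{prop:choice}
There are a sequence $(a_n)$ in $Z^*$ with $\norm{a_n}\leq\Lambda$, and vectors $q_m=(2,v_m,-1)\in Z$ with $\norm{v_m}_W\leq1/2$, such that
\begin{enumerate}
\item $\limsup_na_n(z)=G(z)$ for every $z\in Z$, where $G$ is associated with $(a_n)$;
\item $a_n(q_m)=0$ if $n\leq m$, and $a_n(q_m)\leq0$ if $n>m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(x_n)$ enumerate a countable dense subset of $X$, with each element repeated infinitely often. We define inductively $\psi_n\in X^*$, a subsequence $(f_n)$ of $(w_k^*)$, and $v_n$ and $a_n$.

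At step $n$, let $E_n$, $D_n$ and $\rho_n$ be the objects associated with the sequence $(a_1,\dots,a_{n-1},0,0,\dots)$. By the Hahn--Banach theorem, there is a linear functional $\psi_n$ on $X$ such that
\begin{equation}\label{eq:support}
\psi_n\leq\rho_n\quad\text{and}\quad\psi_n(x_n)=\rho_n(x_n).
\end{equation}
By Lemma~\ref{lem:estimates}(2), $\norm{\psi_n}\leq2$. Choose $f_n$ so far out in the sequence $(w_k^*)$ that $|f_n(v_m)|\leq1/10$ for all $m<n$. By Helly's lemma, there is $v_n\in W$ with $\norm{v_n}_W\leq1/2$ which agrees with $v^{**}$ on the functionals $\psi_i(0,\cdot)$ and $f_i$ for all $i\leq n$. Put $q_n:=(2,v_n,-1)$ and
$$g_n(x,t):=\psi_n(x)+t,\qquad\kappa_n:=-g_n(q_n),\qquad a_n(y,w,t):=g_n(y,w,t)+\kappa_nf_n(w).$$
For $m\leq n$, Lemma~\ref{lem:estimates}(2) gives
$$-5\leq g_n(q_m)\leq\rho_n(2,v_m)-1=\norm{v_m}_W-1\leq-\tfrac12.$$
Hence $1/2\leq\kappa_n\leq5$ and $\norm{a_n}\leq3+5M=\Lambda$, so the induction can go on.

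Let us check (2). If $n>m$, then $a_n(q_m)\leq-\frac12+\frac5{10}=0$. If $n\leq m$, then $g_n(q_m)=g_n(q_n)$ and $f_n(v_m)=1$ by the choice of $v_n$ and $v_m$, so $a_n(q_m)=0$.

For (1), note that replacing $a_i$ by $0$ makes the corresponding coordinate of $\xi^j(z)$ negative. The properties of $H$ therefore show that $E_n$ increases pointwise to $E$. So the sets $D_n$ decrease to $D$, and $\rho_n$ increases to $\rho$. By \eqref{eq:support}, we get $\limsup_n\psi_n(x)=\rho(x)$ for $x$ in our dense set. This extends to all $x\in X$, because all the functions involved are $2$-Lipschitz. As $(\kappa_nf_n)$ is weak$^*$ null, (1) follows.
\end{proof}

From now on, $(a_n)$ and $(q_m)$ are as in Proposition~\ref{prop:choice}. The next lemma is the central point of the argument. The functions $H_j$ recognize the surface $\{G=1\}$, but below this surface only finitely many of the $a_n$ have to be kept fixed in order to keep $E$ constant.

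\begin{lemma}\label{lem:key}
Let $z\in Z$.
\begin{enumerate}
\item If $G(z)=1$, then $H_j(z)>0$ for every $j$. If $G(z)<1$, then $H_j(z)=0$ for all large $j$.
\item If $G(z)<1$, there is $m_0$ with the following property. Whenever $m\geq m_0$ and $z'\in Z$ satisfies
$$a_n(z')=a_n(z)\ \text{ for }n\leq m,\qquad a_n(z')\leq\max\{a_n(z),G(z)\}\ \text{ for }n>m,$$
we have $z\equiv_Ez'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H_j(z)=0$ if and only if $a_n(z)\leq\tau_j$ for all $n\geq j$. Since $\tau_j$ increases strictly to $1$, assertion (1) follows from Proposition~\ref{prop:choice}(1).

For (2), the set $J:=\{j\colon H_j(z)>0\}$ is finite by (1). Choose $m_0$ such that
$$2^{-n}\max\{a_n(z),1\}\leq H_j(z)\qquad(n>m_0,\ j\in J),$$
and let $m$ and $z'$ be as in the statement. If $j\in J$, the coordinates of $\xi^j(z)$ and $\xi^j(z')$ of index $n\leq m$ coincide, and all their other coordinates are at most $H_j(z)$. By Lemma~\ref{lem:H}, $H_j$ is constant on $[z,z']$. If $j\notin J$, then $a_n(z)\leq\tau_j$ for all $n\geq j$, and so $G(z)\leq\tau_j$. Hence $a_n(z')\leq\tau_j$ for all $n\geq j$, and $H_j$ vanishes on $[z,z']$.
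\end{proof}

\subsection{The faces of the body}
We split $\partial B$ into the two sets
$$\Sigma_1:=\{z\colon G(z)=1,\ \Phi(z)\leq1\},\qquad\Sigma_2:=\{z\colon G(z)<1,\ \Phi(z)=1\}.$$

\begin{lemma}\label{lem:separation}
Every segment contained in $\partial B$ is contained in $\Sigma_1$ or in $\Sigma_2$.
\end{lemma}

\begin{proof}
One of the functions $G$ and $\Phi$ equals $1$ at the midpoint, and hence on the whole segment. If it is $G$, we are done. If it is $\Phi$, then every $H_j$ is constant on the segment by \eqref{eq:flat}. By Lemma~\ref{lem:key}(1), the equality $G=1$ then holds at all points of the segment or at none.
\end{proof}

We can now give the pending proof.

\begin{proof}[Proof of Theorem~\ref{thm:ruled}]
We show that $B$ is ruled. Condition (R1) is Lemma~\ref{lem:estimates}(4).

(R2). We first prove that $D$ has disjoint faces. On a segment contained in $\partial D$, either $\norm w_W=1$ throughout or $\Phi(-x,0)=1$ throughout. In the second case, Lemma~\ref{lem:estimates}(3) shows that the points $(-x,0)$ form a segment in $\partial B$ on which $G(-x,0)=\norm w_W$. By Lemma~\ref{lem:separation}, the equality $\norm w_W=1$ holds at all points of the segment or at none.

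Consequently, two points $x=(y,w)$ and $x'=(y',w')$ of $\partial D$ satisfy $x\sim_Dx'$ if and only if one of the following conditions holds:
\begin{itemize}
\item $[w,w']$ is contained in the unit sphere of $W$;
\item $\norm w_W<1$, $\norm{w'}_W<1$, and $(-x,0)\equiv_E(-x',0)$.
\end{itemize}
These conditions concern disjoint parts of $\partial D$, and each of them is transitive. So $\sim_D$ is transitive.

By Lemma~\ref{lem:separation}, it is enough to check the transitivity of $\sim_B$ on $\Sigma_1$ and on $\Sigma_2$ separately. On $\Sigma_2$, the relation coincides with $\equiv_E$ by \eqref{eq:flat}. If $z=(x,t)$ and $z'=(x',t')$ belong to $\Sigma_1$, then $\rho(x)=1-t$ and $\rho(x')=1-t'$ are positive. By Lemma~\ref{lem:separation} and \eqref{eq:rays},
\begin{equation}\label{eq:cone}
z\sim_Bz'\iff\rho(x+x')=\rho(x)+\rho(x')\iff\frac x{1-t}\sim_D\frac{x'}{1-t'}.
\end{equation}
Hence $\sim_B$ is transitive on $\Sigma_1$ as well.

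(R3). Let $z=(x,t)=(y,w,t)\in\partial B$ with $t>0$.

Suppose first that $z\in\Sigma_1$. Put $x_0=(y_0,w_0):=x/(1-t)$ and $q:=(x_0,-1)$. As $\rho(x_0)=1$, we have $\norm{w_0}_W\leq1$ and $y_0\geq-1$. Also $y\leq1-2t$, so $y_0\leq1$. Thus $\norm q_0=1$, and for every $s\geq0$,
$$G(z+sq)=(1-t+s)+(t-s)=1,\qquad\Phi(z+sq)\leq\Phi(z)+s\bigl(y_0-2+\tfrac14\bigr)\leq1.$$
So $z+sq\in\partial B$.

Suppose now that $z\in\Sigma_2$. Take $m=m_0$ from Lemma~\ref{lem:key}(2) and put $q:=q_m$. By that lemma and Proposition~\ref{prop:choice}(2), $E(z+sq)=E(z)$ for every $s\geq0$. The functional $y+2t$ vanishes at $q$, so $\Phi(z+sq)=1$. Finally, $G$ is sublinear and $G(q)=\norm{v_m}_W-1<0$, so $G(z+sq)<1$. Hence $z+sq\in\partial B$.
\end{proof}

\section{Non-separable examples and closed examples}\label{sec:examples}

\subsection{Adding a direct summand}
Ruled bodies pass to direct sums in the following way. The height of a point $(z,v)\in(X\times\R)\times V$ is understood to be $t(z)$.

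\begin{proposition}\label{prop:sum}
Let $B\subset X\times\R$ be a ruled body with gauge $p$. Let $\Theta$ be an even tame function on a Banach space $V$ such that $\Theta(0)=0$ and $\{\Theta\leq1\}$ is bounded. Then the function
$$\Psi(z,v):=\bigl((2p(z)-1)^+\bigr)^2+\Theta(v)$$
is tame, and $\widetilde B:=\{\Psi\leq1\}$ is a ruled body in $(X\times V)\times\R$.
\end{proposition}

\begin{proof}
The section of $\widetilde B$ at height $0$ is symmetric, and $\widetilde B\subset B\times\{\Theta\leq1\}$. This gives (R1).

The function $(2p-1)^+$ is constant on $[z,z']$ if and only if either $p(z),p(z')\leq1/2$, or $p(z)=p(z')=r>1/2$ and $z/r\sim_Bz'/r$. This relation is transitive. So $\Psi$ is tame by Lemma~\ref{lem:tame}, and (R2) follows.

If $(z,v)\in\partial\widetilde B$ and $t(z)>0$, then $p(z)>0$. Applying (R3) to $z/p(z)$, we get $q$ with $t(q)=-1$ and $p(z+sq)=p(z)$ for all $s\geq0$. Then $(z+sq,v)\in\partial\widetilde B$ for all $s\geq0$.
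\end{proof}

\begin{corollary}
Every non-reflexive weakly compactly generated Banach space has an equivalent norm for which there is a uniquely remotal set with more than one point.
\end{corollary}

\begin{proof}
By the Eberlein--\v Smulian theorem, the space has a separable non-reflexive subspace. By \cite{AL}, a weakly compactly generated space has an equivalent strictly convex norm, and each of its separable subspaces is contained in a separable complemented one. So the space is isomorphic to $X\times V$, where $X$ is separable and non-reflexive and $V$ is strictly convex. The function $\Theta(v):=\norm v^2$ is strictly convex, hence tame. Apply Theorem~\ref{thm:ruled} and Propositions \ref{prop:sum} and \ref{prop:reduction}.
\end{proof}

In the rest of the section we use, on spaces $c_0(\Gamma)$, the tame function
\begin{equation}\label{eq:theta}
\Theta(v):=\sum_{\gamma\in\Gamma}\bigl((|v_\gamma|-1)^+\bigr)^2.
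\end{equation}
Let $v^\sharp$ be the finitely supported vector obtained from $v$ by replacing all coordinates of modulus at most $1$ by $0$. Then $v\equiv_\Theta v'$ if and only if $v^\sharp=(v')^\sharp$. So the small coordinates of $v$ can be changed without leaving a face of $\widetilde B$.

A first consequence is a farthest point analogue of Klee's discrete Chebyshev set in $\ell_1(\mathfrak c)$ \cite{Klee81}.

\begin{corollary}
If $|\Gamma|=\mathfrak c$, then $c_0(\Gamma)$ has an equivalent norm for which there is a uniformly discrete uniquely remotal set with more than one point.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:sum} with $X=c_0$ and $V=c_0(\Gamma)$. In each face of $\widetilde B$ which meets $\{t>0\}$, choose a point $(z,v)$ of height $-1$ with $v=v^\sharp$. There are at most $\mathfrak c$ such faces. By transfinite induction, assign to them pairwise distinct indices $\gamma\in\Gamma$, each outside the support of the corresponding $v$. The points $(z,v+\frac12e_\gamma)$ form a transversal, and any two of them differ by at least $1/2$ in some coordinate of $V$. Proposition~\ref{prop:reduction} finishes the proof.
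\end{proof}

\subsection{A closed uniquely remotal set in a renorming of $c_0$}
It remains to prove the last assertion of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:closed}
The space $c_0$ has an equivalent norm for which there is a closed uniquely remotal set with more than one point.
\end{theorem}

We first need to represent faces by finitely supported vectors. Let $Y:=\R\times c_{00}\times\R$.

\begin{lemma}\label{lem:finite}
There is a ruled body $B\subset(\R\times c_0)\times\R$ such that, for every $z\in\partial B$ with $t(z)\leq0$, the face of $z$ contains a point of $Y$ of height $t(z)$.
\end{lemma}

\begin{proof}
We run the construction of Section~\ref{sec:construction} with $W=c_0$, taking $\{\Theta\leq1\}$ as its unit ball. In \eqref{eq:null} we may take $v^{**}=(\frac13,\frac13,\dots)$ and $w_k^*=3e_k^*$. Let $P_N$ be the truncation of $w$ to its first $N$ coordinates, so that $\norm{P_Nw}_W\leq\norm w_W$. We let $P_N$ act on $X$ and $Z$ by leaving $y$ and $t$ unchanged.

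In the proof of Proposition~\ref{prop:choice}, take all $x_n$ in $\R\times c_{00}$ and write $f_n=3e^*_{k_n}$, with $k_0:=0$. We can arrange inductively that $a_n\circ P_{k_n}=a_n$. Indeed, at step $n$, choose $N\geq k_{n-1}$ with $P_Nx_n=x_n$. Then $E_n\circ P_N=E_n$, so $\rho_n\circ P_N\leq\rho_n$. Thus \eqref{eq:support} remains true if $\psi_n$ is replaced by $\psi_n\circ P_N$. We make this replacement and then choose $k_n>N$. It follows that
\begin{equation}\label{eq:truncate}
a_n\circ P_{k_m}=a_n\quad(n\leq m),\qquad a_n\circ P_{k_m}=g_n\circ P_{k_m}\leq G\circ P_{k_m}\quad(n>m).
\end{equation}

Let $z=(y,w,t)\in\Sigma_2$ with $t\leq0$. Since $\norm w_W\leq1-t$, Lemma~\ref{lem:estimates}(1) gives $y>0$. Therefore $G(P_Nz)=\norm{P_Nw}_W+t\leq G(z)$ for every $N$. By \eqref{eq:truncate} and Lemma~\ref{lem:key}(2), we have $z\equiv_EP_{k_m}z$ for large $m$. As $y$ and $t$ are unchanged, $z\sim_BP_{k_m}z\in Y$.

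Now let $z=(x,t)\in\Sigma_1$ with $t\leq0$, and put $x_0=(y_0,w_0):=x/(1-t)\in\partial D$. We define a point $x'$ as follows.
\begin{itemize}
\item If $\norm{w_0}_W=1$, let $x':=(0,w_0^\sharp)$.
\item If $\norm{w_0}_W<1$, then $(-x_0,0)\in\Sigma_2$ and $y_0<0$ by Lemma~\ref{lem:estimates}(3). Let $x':=P_{k_m}x_0$, with $m$ given by the previous paragraph for the point $(-x_0,0)$.
\end{itemize}
In both cases $x'\in\partial D$, $x'\sim_Dx_0$, and the first coordinate of $x'$ is non-positive. By Lemma~\ref{lem:estimates}(1), the point $z':=((1-t)x',t)\in Y$ belongs to $\Sigma_1$. Finally, $z'\sim_Bz$ by \eqref{eq:cone}.
\end{proof}

We will use two classical facts from descriptive set theory.
\begin{enumerate}
\item[(a)] If an equivalence relation on a Polish space has closed classes, and the saturation of every open set is Borel, then some Borel set meets each class exactly once \cite[Theorem~12.16]{Kechris}.
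\item[(b)] Every Borel subset of a Polish space is the image of a closed subset of $\N^\N$ under a continuous injection \cite[Theorem~13.7]{Kechris}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $B$ be given by Lemma~\ref{lem:finite}. Let $\widetilde B$ be given by Proposition~\ref{prop:sum}, with $V=c_0$ and $\Theta$ as in \eqref{eq:theta}. Since $\R\times c_0\times c_0$ is isomorphic to $c_0$, it is enough by Proposition~\ref{prop:reduction} to find a closed transversal of $\widetilde B$.

We begin with a Borel one. The set
$$C:=\{(z,v)\in\partial\widetilde B\colon t(z)=-1,\ z\in Y,\ v=v^\sharp\}$$
is $\sigma$-compact. It meets the face of every $(z,v)\in\partial\widetilde B$ with $t(z)>0$. Indeed, put $r:=p(z)>0$. By (R3) and Lemma~\ref{lem:finite}, the face of $z/r$ in $B$ contains some $z'\in Y$ of height $-1/r$. Then $(rz',v^\sharp)$ belongs to $C$ and to the face of $(z,v)$.

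Write $C=\bigcup_iC_i$ with each $C_i$ compact. Two points of $\partial\widetilde B$ are related if and only if $\Psi=1$ at their midpoint. So the relation is closed, and saturations of compact sets are closed. Relatively open subsets of $C_i$ are $\sigma$-compact, so (a) gives a Borel set $T_i\subset C_i$ which meets each class of $C_i$ exactly once. Remove from $T_i$ the saturation of $C_1\cup\dots\cup C_{i-1}$, and let $T$ be the union of the remaining sets. Then $T\subset C$ is a Borel transversal.

By (b), there are a closed set $A\subset\N^\N$ and a continuous bijection $\alpha\mapsto(z_\alpha,v_\alpha)$ from $A$ onto $T$. We record $\alpha$ in the small coordinates. Let $n_0(\alpha)$ be the largest element of the support of $v_\alpha$, or $0$ if $v_\alpha=0$. Since $v_\alpha=v_\alpha^\sharp$, the function $n_0$ is locally constant. Put
$$n_i(\alpha):=n_0(\alpha)+\alpha_1+\dots+\alpha_i,\qquad u_\alpha:=\Bigl(z_\alpha,\ v_\alpha+\sum_{i=1}^\infty2^{-i}e_{n_i(\alpha)}\Bigr).$$
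The map $\alpha\mapsto u_\alpha$ is continuous, and $u_\alpha$ lies in the face of $(z_\alpha,v_\alpha)$. So $U:=\{u_\alpha\colon\alpha\in A\}$ is a transversal.

To see that $U$ is closed, suppose that a sequence $(u_{\alpha^k})_k$ converges. In the second component of $u_\alpha$, the coordinates in the support of $v_\alpha$ have modulus greater than $1$, and the others lie in $[0,1/2]$. Hence $n_0(\alpha^k)$ is eventually constant. For $i\geq1$, the coordinate of index $n_i(\alpha)$ equals $2^{-i}$, and every other coordinate differs from $2^{-i}$ by at least $2^{-i-1}$. Hence $n_i(\alpha^k)$ is eventually constant too. Therefore $(\alpha^k)$ converges to some $\alpha\in A$, and the limit of $(u_{\alpha^k})$ is $u_\alpha\in U$.
\end{proof}

\section{Commented open questions}\label{sec:questions}

Non-reflexivity is essential for our construction. A weak cluster point $q$ of the bounded sequence $(q_m)$ would satisfy $G(q)\leq-1/2$ and $a_n(q)=0$ for every $n$, which contradicts Proposition~\ref{prop:choice}(1). In particular, our results say nothing about the farthest point problem in Hilbert spaces, or about the convexity of Chebyshev sets there.

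\begin{quest}
Is there a reflexive Banach space containing a uniquely remotal set with more than one point?
\end{quest}

The argument also relies on the flat pieces of the unit sphere. They allow the direction $q_m$ to change while the relevant functionals stay fixed.

\begin{quest}
Is there a counterexample in a strictly convex Banach space?
\end{quest}

Finally, the proof of Theorem~\ref{thm:closed} uses the small coordinates of a summand $c_0$, which are not available in a general non-reflexive space.

\begin{quest}
Can the set in Theorem~\ref{thm:main} be chosen closed in every separable non-reflexive space? Can it be chosen closed and convex in some Banach space?
\end{quest}

\end{document}
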